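\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\sinr}{\textsc{sinr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MAX}{\textsc{Max Throughput}}
\newcommand{\MAXMIN}{\textsc{Max-Min Throughput}}
\newcommand{\WCAP}{\textsc{Weighted Capacity}}
\newcommand{\pmin}{P_{\min}}
\newcommand{\pmax}{P_{\max}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Approximation Schemes for Multi-Hop Routing and Scheduling\\ in the SINR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

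\begin{abstract}
We give a deterministic polynomial-time approximation scheme (PTAS) for routing and scheduling multi-hop requests in the \sinr\ model in the plane. The objective is either the total throughput or the smallest served fraction of a demand.

The transmission powers may be arbitrary and given in the input. For this case Even, Matsri and Medina obtained the ratio $O(\log n\cdot(\log\Delta+\log\Gamma))$, where $n$ is the number of nodes, and $\Delta$ and $\Gamma$ are the spreads of the link lengths and of the powers. To our knowledge, a constant ratio was known only for linear powers. Our ratio is $1+\eps$, and the schedule meets the \sinr\ threshold exactly. The main step is a PTAS for finding a feasible set of links of maximum weight.

We also obtain a PTAS when the algorithm chooses the powers from an interval $[\pmin,\pmax]$. This covers unrestricted power control without noise, for which the best previous ratio was $O(\log^*\Delta)$.
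\end{abstract}

\section{Introduction}

The throughput of a multi-hop wireless network depends on two decisions: how the traffic is routed, and which links transmit together. In the \sinr\ model the second decision is a global one, since every transmitter adds to the interference at every receiver. This paper shows that in the plane both decisions can be made almost optimally in polynomial time.

We study the problem in the form given by Even, Matsri and Medina~\cite{EMM}. There are $n$ nodes in the plane, a set of links with transmission powers, and a set of requests, each with a source, a destination and a demand. A signal that travels a distance $d$ is attenuated by the factor $d^{-\alpha}$. A set of links may share a time slot if every one of them has a signal-to-interference-plus-noise ratio of at least $\beta$. We seek a multi-commodity flow and a periodic schedule that carries it, so as to maximize the total flow or the smallest served fraction of a demand. We write $\Delta$ for the largest ratio of two link lengths and $\Gamma$ for the largest ratio of two powers.

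\paragraph{Previous Work.}
Chafekar et al.~\cite{CKM} approximated the throughput within $O(\log\Delta)$ for uniform and for linear powers, and within $O(\log\Delta\cdot\log\Gamma)$ for arbitrary powers. (Powers are uniform if they are all equal, and linear if all received signals are equal.) Even et al.~\cite{EMM} grouped the links into buckets by received signal, and proved the ratio $O(\sigma\log n)$ for $\sigma$ nonempty buckets. This gives $O(\log n)$ for linear powers and $O(\log n\cdot(\log\Delta+\log\Gamma))$ for arbitrary given powers. For powers chosen from an interval their ratio is $O((\log n+\log\log\Gamma)(\log\Delta+\log\Gamma))$.

Wan~\cite{Wan} showed that throughput maximization reduces to \emph{weighted capacity}, the problem of finding a heaviest set of links that can share one slot; see also~\cite{WFJ}. Weighted capacity is NP-hard in the plane~\cite{GOW}, and so is the unweighted problem with power control~\cite{AD}.

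For \emph{unit} weights, constant ratios are known for uniform powers~\cite{GWHW}, for length-monotone sublinear powers~\cite{HM11}, for unrestricted power control~\cite{Kes11}, and for power control with a maximum power~\cite{Kes12}. These algorithms yield $O(\log n)$-approximations for general weights.

For general weights, Halld\'orsson and Mitra~\cite{HM12} obtained a constant ratio for linear powers. Halld\'orsson and Tonoyan~\cite{HT15,HT21} obtained $O(\log^*\Delta)$ for weighted capacity and for throughput, with unrestricted power control, negligible noise and $\alpha>2$. They also proved that conflict-graph formulations cannot do better. These two results are the strongest we know. We are not aware of a constant ratio for throughput under uniform powers, arbitrary given powers or power control. Nor do we know of a PTAS in any of these settings, even for one slot and unit weights.

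\paragraph{Our result.}
Fix $\alpha>0$ and $\beta>0$. For every fixed $\eps>0$ we give deterministic polynomial-time $(1+\eps)$-approximation algorithms for weighted capacity and for both throughput objectives.

For arbitrary given powers these are Theorems~\ref{thm:cap} and~\ref{thm:given}. They include uniform, linear and mean powers. For powers chosen from $[\pmin,\pmax]$ the result is Theorem~\ref{thm:limited}, and for unrestricted powers without noise it is Corollary~\ref{cor:free}. The output satisfies the same threshold and the same power limits as the optimum. We do not need the assumption of~\cite{EMM} that signal-to-noise ratios are bounded away from $\beta$.

Several of the earlier algorithms are fast and work in metrics more general than the plane. Ours use the plane, and the degree of their running time grows very quickly with $1/\eps$. They settle a question of approximability and are not meant for deployment.

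\paragraph{Techniques.}
We use dynamic programming over a shifted quadtree, in the manner of Arora~\cite{Arora}. A state must describe the interference that crosses the boundary of a cell, using only $O(\log n)$ bits. Two observations make this possible.

The first concerns the exact threshold. Deleting an $\eps$-fraction of an optimal solution at random creates slack at most receivers, and this slack is proportional to the interference from all but a few \emph{dominant} transmitters. So only the dominant transmitters must be recorded exactly. After a further small deletion, only a constant number of them act across the boundary of any cell.

The second concerns the remaining interference. We can afford to keep nodes apart across a cell boundary only by about $1/\log n$ times the side of the cell. Describing the interference at this resolution takes about $\log n$ numbers of $\log\log n$ bits each, which is too many. We use a coarser resolution and grossly overestimate the interference between pairs that are too close for it. Such pairs are rare enough that the overestimate is negligible in expectation. This leaves $O((\log n)^{\alpha/(\alpha+1)})$ numbers.

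Several tools are borrowed. The diagonal shifts with an odd denominator are due to Chan~\cite{Chan}. Lemma~\ref{lem:retain} uses the volume-growth argument familiar from tree embeddings and metric Ramsey theory~\cite{FRT,MN}. We use well-separated pairs of cells~\cite{CK}, regions that are a box minus a box~\cite{AMNSW}, and dynamic programming over representatives of a cut, as for boolean-width~\cite{BTV}. Treating badly cut pairs separately is in the spirit of~\cite{CFS}, and our random deletion is a relative of signal strengthening~\cite{HW}. The passage from one slot to throughput is known~\cite{TE,Wan}; we include a short proof that produces a periodic schedule. For limited powers we apply a theorem of Dvo\v{r}\'ak and Sereni~\cite{DS}.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:problem} set up the model and the problems. Section~\ref{sec:necessary} derives two properties of feasible sets, and Section~\ref{sec:relax} constructs simplified gains. The algorithm for one slot is described in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:given} treats throughput with given powers, and Section~\ref{sec:limited} treats limited powers. Two routine proofs are deferred to Appendix~\ref{sec:proofs}.

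\section{Preliminaries}\label{sec:prelim}

Let $V$ be a set of $n\ge2$ distinct points in the plane, called nodes. The \emph{gain} between nodes $x$ and $y$ is $g(x,y)=d(x,y)^{-\alpha}$, where $d$ is the Euclidean distance and $g(x,x)=\infty$. A \emph{link} $e$ has a sender $s_e\in V$, a receiver $r_e\in V\setminus\{s_e\}$ and a power $P_e>0$. Its signal is $S_e=P_e\,g(s_e,r_e)$. The set of links is $\LL$, and $m=|\LL|$. Parallel links are allowed.

The \emph{contribution} of a link $j$ at a node $y$ is $c_j(y)=P_j\,g(s_j,y)$. For $L\subseteq\LL$ let $I_L(y)=\sum_{j\in L}c_j(y)$. Given the noise $N\ge0$, the set $L$ is \emph{feasible} if
\begin{equation}\label{eq:sinr}
N+I_{L\setminus\{e\}}(r_e)\le S_e/\beta\qquad\text{for all }e\in L.
\end{equation}
In particular, no node both sends and receives in a feasible set.

We also let the input declare some pairs of links with a common endpoint to be \emph{forbidden}. A feasible set must then contain no forbidden pair. The model of~\cite{EMM} has no such pairs; we use them in Section~\ref{sec:limited}. Subsets of feasible sets are feasible. A link that is infeasible on its own is useless, so we assume that there is none.

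\paragraph{Flows and schedules.}
Request $i\in\{1,\dots,k\}$ has a source, a destination and a demand $b_i>0$. A multi-commodity flow $f=(f_1,\dots,f_k)$ in the directed graph $(V,\LL)$ has one flow $f_i$, of value $|f_i|$, for each request. Put $f(e)=\sum_if_i(e)$. Let $\FF$ be the polytope of such flows with $f(e)\le1$ for all $e$ and $0\le|f_i|\le b_i$ for all $i$. An \emph{\sinr-schedule} is a sequence $L_0,\dots,L_{T-1}$ of feasible sets, which is repeated periodically. It \emph{supports} $f$ if every link $e$ occurs in at least $T\cdot f(e)$ of the sets.

\paragraph{Model of computation.}
All input numbers are rational, and running times are measured against the length of the input. If $\alpha$ is an even integer, then all quantities that we compute with are rationals of polynomial length, and our algorithms are polynomial in the Turing model. For other $\alpha$ the gains may be irrational. We then charge unit time for arithmetic, comparisons and the map $x\mapsto x^\alpha$ on reals. Some such convention is needed even to test~\eqref{eq:sinr}.

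\paragraph{Parameters.}
Fix $\eps\le1/20$ such that $1/\eps$ is an integer. Asymptotic notation hides dependence on $\alpha$, $\beta$ and $\eps$. Define the constants
\[
\kappa=\left\lceil 2^{\alpha+2}/\eps^2+2^\alpha/\beta\right\rceil,\qquad \lambda=4\kappa/\eps,\qquad h=16\lambda^2\kappa,
\]
and let $\gamma$ be the least positive integer with $(1+3/\gamma)^\alpha\le1+\eps^2/16$. The remaining parameters depend on $n$:
\[
\Lambda=30\lceil\log_2n\rceil/\eps,\qquad Q=2\lceil\log_2n\rceil,\qquad \eta=\frac{\eps}{8(2Q+1)}.
\]
Let $\ell$ be the least power of two with
\begin{equation}\label{eq:ell}
\ell\ge(\gamma+3)\left(64\Lambda^\alpha/\eps^2\right)^{1/(\alpha+1)},
\end{equation}
and let $p$ be the least odd integer with $p\ge\max\{\lambda,\Lambda,\ell\}$. Note that $p=O(\log n)$ and $\ell=O((\log n)^{\alpha/(\alpha+1)})$.

\paragraph{Shifted quadtrees.}
Translate the nodes into a square $[0,2^B)^2$, where $B$ is an integer of polynomial magnitude. A \emph{shift} is a number $\xi=2^Bi/p$ with $i\in\{0,\dots,p-1\}$. A random shift is uniform among these $p$ numbers. The root cell is $[\xi-2^B,\xi+2^B)^2$, and every cell has four half-open children of half its side. After polynomially many levels, each cell contains at most one node.

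A set \emph{splits} $U\subseteq V$ if it contains some but not all nodes of $U$. For distinct nodes $x,y$, let $D(x,y)$ be the side of the largest cell that splits $\{x,y\}$. The two nodes share a cell of side $2D(x,y)$, so $d(x,y)\le3D(x,y)$. The next proposition is proved in Appendix~\ref{sec:proofs}.

\begin{proposition}\label{prop:cut}
Let $U\subseteq V$ have diameter at most $\delta$, and let $a>0$. For a random shift, the probability that some cell of side at least $a$ splits $U$ is at most $2\delta/a+2/p$.
\end{proposition}

\section{Problem Definition}\label{sec:problem}

In \MAX\ and \MAXMIN\ the input consists of the nodes, the links, the noise and the requests. A solution is a flow $f\in\FF$ together with an \sinr-schedule that supports it. The objective $\val(f)$ is $\sum_i|f_i|$ in the first problem and $\min_i|f_i|/b_i$ in the second.

In \WCAP\ the requests are replaced by link weights $w(e)\ge0$. The goal is a feasible set $L$ that maximizes $w(L)=\sum_{e\in L}w(e)$.

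A PTAS is a family of polynomial-time algorithms, one for each $\eps>0$, that return a solution whose value is at least $1-\eps$ times the optimum. It suffices to achieve $1-O(\eps)$ with an absolute constant.

\section{Necessary Conditions: dominant and minor links}\label{sec:necessary}

In this section $L$ is a fixed feasible set, and a \emph{receiver} means the receiver of a link of $L$. Links of $L$ have finite positive contributions at every receiver.

\paragraph{Notation.}
A link $j\in L$ is \emph{dominant} at a receiver $y$ if
\[
\left|\{j'\in L: c_{j'}(y)\ge2^{-\alpha}c_j(y)\}\right|\le\kappa .
\]
Otherwise $j$ is \emph{minor} at $y$. Let $\tau(y)$ be the total contribution at $y$ of the links that are minor at $y$. These notions always refer to $L$, even after we pass to a subset of $L$.

\begin{proposition}\label{prop:dom}
At most $\kappa$ links are dominant at any receiver. Every $e\in L$ is dominant at $r_e$.
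\end{proposition}
\begin{proof}
For the first claim, apply the definition to the dominant link of least contribution. For the second, \eqref{eq:sinr} allows at most $2^\alpha/\beta$ links other than $e$ to contribute $2^{-\alpha}S_e$ or more at $r_e$, and $1+2^\alpha/\beta\le\kappa$.
\end{proof}

\subsection{A Geometric Lemma}

Fix a shift. A pair $(j,y)$ is \emph{tracked} if $j$ is dominant at the receiver $y$ and $D(s_j,y)\le\lambda\,d(s_j,y)$. A cell may contain many receivers, each with its own dominant links. Nevertheless, few links act across its boundary through tracked pairs.

\begin{lemma}\label{lem:geo}
For every cell $C$, at most $h/2$ links $j\in L$ belong to a tracked pair $(j,y)$ such that $C$ splits $\{s_j,y\}$.
\end{lemma}
\begin{proof}
Let $a$ be the side of $C$. For each such link $j$ choose one such receiver $y_j$. Since $D(s_j,y_j)\ge a$, we have $d(s_j,y_j)\ge a/\lambda$. Partition $C$ into $4\lambda^2$ equal squares, each of diameter at most $a/\lambda$, and fix one of them, $A$.

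First let $W$ consist of the links in question with $s_j\in A$. Pick $j\in W$ of least power. Every $j'\in W$ satisfies $d(s_{j'},y_j)\le d(s_j,y_j)+a/\lambda\le2d(s_j,y_j)$, and hence $c_{j'}(y_j)\ge2^{-\alpha}c_j(y_j)$. As $j$ is dominant at $y_j$, we get $|W|\le\kappa$.

Now let $W$ consist of the links in question with $y_j\in A$. Pick $j\in W$ that minimizes $c_j(y_j)$. Every $j'\in W$ satisfies $d(s_{j'},y_j)\le2d(s_{j'},y_{j'})$, and hence
\[
c_{j'}(y_j)\ge2^{-\alpha}c_{j'}(y_{j'})\ge2^{-\alpha}c_j(y_j).
\]
Again $|W|\le\kappa$. Summing over the squares gives the bound $8\lambda^2\kappa=h/2$.
\end{proof}

\subsection{Creating Slack}

\begin{lemma}\label{lem:slack}
For all link weights there is a set $L_1\subseteq L$ with $w(L_1)\ge(1-2\eps)w(L)$ such that
\begin{equation}\label{eq:slack}
N+I_{L_1\setminus\{e\}}(r_e)+\frac\eps2\,\tau(r_e)\le S_e/\beta\qquad\text{for all }e\in L_1.
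\end{equation}
\end{lemma}
\begin{proof}
Drop each link of $L$ independently with probability $\eps$. Call $e$ \emph{relieved} if the dropped links other than $e$ contribute at least $\eps\tau(r_e)/2$ at $r_e$. Let $L_1$ consist of the relieved links that were not dropped. Then~\eqref{eq:slack} follows from~\eqref{eq:sinr}. It suffices to show that each link is relieved with probability at least $1-\eps$, since then $\E[w(L_1)]\ge(1-2\eps)w(L)$.

Fix $e$ and put $y=r_e$. We may assume that some link is minor at $y$. Let $c^*$ be the largest contribution of a minor link at $y$. Define
\[
\bar c_j=\min\{c_j(y),c^*\},\qquad \mu=\sum_{j\in L\setminus\{e\}}\bar c_j .
\]
Since $e$ is not minor at $y$, we have $\mu\ge\tau(y)$. By the definition of a minor link, at least $\kappa$ links other than $e$ contribute $2^{-\alpha}c^*$ or more. Hence $\mu\ge\kappa2^{-\alpha}c^*$.

The sum of $\bar c_j$ over the dropped links $j\ne e$ has mean $\eps\mu$ and variance at most $\eps c^*\mu$. By Chebyshev's inequality, it is smaller than $\eps\mu/2$ with probability at most
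\[
\frac{4c^*}{\eps\mu}\le\frac{2^{\alpha+2}}{\eps\kappa}\le\eps.\qedhere
\]
\end{proof}

\section{Relaxation of the Gains}\label{sec:relax}

For each shift we define a function $\tilde g$ that overestimates $g$ on most of the nodes. It is close to $g$ in expectation, and it has a short description across every cell boundary. The constructions in this section do not depend on any feasible set.

\subsection{Retained Nodes}

Let $U(x,t)$ be the set of nodes at distance less than $2^t$ from the node $x$. An integer $t$ is \emph{critical} for $x$ if $|U(x,t+2)|\ge2|U(x,t-1)|$. We \emph{discard} $x$ if, for some $t$ that is critical for $x$, a cell of side at least $\Lambda2^t$ splits $U(x,t+1)$. The other nodes are \emph{retained}, and they form the set $V'$.

\begin{lemma}\label{lem:retain}
For a random shift, each node is discarded with probability at most $\eps$. For every shift, distinct nodes $x,y\in V'$ satisfy $D(x,y)\le\Lambda\,d(x,y)$.
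\end{lemma}
\begin{proof}
The size of $U(x,t)$ is nondecreasing in $t$ and lies between $1$ and $n$. So each residue class modulo $3$ contains at most $\log_2n$ critical integers. The diameter of $U(x,t+1)$ is at most $2^{t+2}$. By Proposition~\ref{prop:cut}, each critical $t$ causes $x$ to be discarded with probability at most $8/\Lambda+2/p\le10/\Lambda$. The total is at most $30\log_2n/\Lambda\le\eps$.

Now let $x,y\in V'$ with $2^t\le d(x,y)<2^{t+1}$. The sets $U(x,t-1)$ and $U(y,t-1)$ are disjoint, and both lie in $U(x,t+2)\cap U(y,t+2)$. Say that $U(x,t-1)$ is no larger than $U(y,t-1)$. Then $t$ is critical for $x$. Since $x$ is retained and $y\in U(x,t+1)$, we get $D(x,y)<\Lambda2^t\le\Lambda\,d(x,y)$.
\end{proof}

\subsection{Relaxed Gains}

Two cells $A,A'$ of the same side $a$ are \emph{distant} if $\dist(A,A')\ge\gamma a$. In that case a subcell of $A$ and a subcell of $A'$ of equal side are distant too.

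Let $x\ne y$ be nodes, and write $D=D(x,y)$. The pair is \emph{resolved} if the cells of side $D/\ell$ that contain $x$ and $y$ are distant. For a resolved pair, let $A\ni x$ and $A'\ni y$ be the largest distant cells that contain the two nodes. Define the symmetric function
\[
\tilde g(x,y)=\begin{cases}\dist(A,A')^{-\alpha}&\text{if the pair is resolved,}\\ (\Lambda/D)^\alpha&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:gain}
The function $\tilde g$ has the following properties.
\begin{enumerate}
\item[(i)] $(3D(x,y))^{-\alpha}\le\tilde g(x,y)\le(p/D(x,y))^\alpha$.
\item[(ii)] If $x,y\in V'$, then $\tilde g(x,y)\ge g(x,y)$.
\item[(iii)] For a random shift, $\E[(\tilde g(x,y)-g(x,y))^+]\le\eps^2g(x,y)/8$.
\item[(iv)] Every cell $C$ can be partitioned into at most $q=12\gamma\ell$ pieces such that, for every node $y\notin C$, the function $\tilde g(\cdot,y)$ is constant on the nodes of each piece.
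\end{enumerate}
\end{lemma}
\begin{proof}
Write $d=d(x,y)$. A resolved pair satisfies $D/\ell\le\dist(A,A')\le d\le3D$. This gives (i) and (ii) for resolved pairs. For unresolved pairs, (i) holds because $1\le\Lambda\le p$, and (ii) follows from Lemma~\ref{lem:retain}.

We prove (iii). For a resolved pair, $d\le(1+3/\gamma)\dist(A,A')$, so $\tilde g-g\le\eps^2g/16$. Put $\theta=\ell/(\gamma+3)$. For an unresolved pair, $d<(\gamma+3)D/\ell$, that is, $D>\theta d$. By Proposition~\ref{prop:cut} this has probability at most $2/\theta+2/p\le4/\theta$. When it happens, $\tilde g\le(\Lambda/\theta)^\alpha g$. So the unresolved case adds at most
\[
4\Lambda^\alpha\theta^{-(\alpha+1)}g\le\eps^2g/16
\]
to the expectation, by~\eqref{eq:ell}.

We prove (iv). Let $a$ be the side of $C$, and start with the single piece $C$. Replace a piece of side $a'$ by its four children whenever $a'>a/\ell$ and the piece is at distance less than $\gamma a'$ from the complement of $C$. At most $4\gamma2^i$ cells of side $a/2^i$ are replaced, and only when $2^i<\ell$. Hence we end with at most $1+12\gamma(\ell-1)\le q$ pieces.

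Fix a final piece $A$, of side $a'$, and a node $y\notin C$. The value $D=D(x,y)$ is the same for all nodes $x\in C$, and $D\ge a$. There are two cases.
\begin{itemize}
\item Suppose that $a'\le D/\ell$. The definition of $\tilde g(x,y)$ involves $x$ only through the cells of side at least $D/\ell$ that contain it. These cells are the same for all $x\in A$.
\item Suppose that $a'>D/\ell\ge a/\ell$. Since $A$ was not replaced, it is at distance at least $\gamma a'$ from the complement of $C$. So $A$ is distant from the cell of side $a'$ that contains $y$. All pairs $(x,y)$ with $x\in A$ are therefore resolved, and they have the same largest distant cells.\qedhere
\end{itemize}
\end{proof}

\subsection{Few Interference Patterns}

Put $\tilde c_j(y)=P_j\,\tilde g(s_j,y)$ and $\tilde I_L(y)=\sum_{j\in L}\tilde c_j(y)$. For $Y\subseteq V'$ let $\overline Y=V'\setminus Y$. A \emph{net for $Y$} is a family $\GG$ of nonnegative functions on $\overline Y$ with the following property. For every set $L$ of links with senders in $Y$, some $G\in\GG$ satisfies
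\[
\tilde I_L(y)\le G(y)\le(1+\eta)\tilde I_L(y)\qquad\text{for all }y\in\overline Y.
\]

\begin{lemma}\label{lem:net}
Let $C$ be a cell, and let $Y$ be $V'\cap C$ or $V'\setminus C$. A net for $Y$ of size $O(m\log 2m)\cdot n^{o(1)}$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\rho=(3p)^\alpha$. We first write, for $x\in Y$ and $y\in\overline Y$,
\begin{equation}\label{eq:rank}
\tilde g(x,y)=\phi(x)\psi(y)\sum_{i=1}^qu_i(x)v_i(y),
\end{equation}
where $\phi,\psi>0$, all $u_i$ and $v_i$ take values in $[0,1]$, and $\sum_iu_i(x)v_i(y)\ge1/\rho$.

Suppose that $Y=V'\cap C$. Take $\phi=1$ and $\psi(y)=(p/D(x,y))^\alpha$, which does not depend on $x\in C$. Let $u_i$ be the indicator of the $i$th piece of Lemma~\ref{lem:gain}(iv). Let $v_i(y)$ be the value of $\tilde g(\cdot,y)/\psi(y)$ on that piece. For indices with no piece, or whose piece has no node, take $u_i=v_i=0$. The required bounds follow from Lemma~\ref{lem:gain}(i). If $Y=V'\setminus C$, exchange the roles of $x$ and $y$.

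The zero function serves $L=\emptyset$. For a nonempty set $L$ define
\[
Z=\sum_{j\in L}P_j\phi(s_j),\qquad z_i=\sum_{j\in L}P_j\phi(s_j)u_i(s_j)\le Z .
\]
By~\eqref{eq:rank},
\[
\tilde I_L(y)=\psi(y)\sum_iz_iv_i(y)\ge\psi(y)Z/\rho .
\]
Considering the largest term of $Z$, we find a link $j$ and an integer $0\le t\le\log_2m$ such that $Z_0=2^tP_j\phi(s_j)$ satisfies $Z_0\le Z<2Z_0$. Round each $z_i$ up to a multiple $z_i'$ of $\eta Z_0/(q\rho)$, and put $G(y)=\psi(y)\sum_iz_i'v_i(y)$. Then
\[
0\le G(y)-\tilde I_L(y)\le\psi(y)\,\eta Z_0/\rho\le\eta\,\tilde I_L(y).
\]

We list all functions of this form. There are $O(m\log2m)$ choices for $Z_0$, and then at most $2q\rho/\eta+2$ choices for each $z_i'$. Since $q=O((\log n)^{\alpha/(\alpha+1)})$ and $\rho/\eta=(\log n)^{O(1)}$,
\[
(2q\rho/\eta+2)^q=\exp\!\left(O\big((\log n)^{\alpha/(\alpha+1)}\log\log n\big)\right)=n^{o(1)}.\qedhere
\]
\end{proof}

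\section{Algorithm}\label{sec:alg}

\subsection{Algorithm description}

This section and the next concern \WCAP.

\paragraph{Algorithm overview.}
We partition the retained nodes recursively into regions. For each region we guess the chosen links that cross its boundary. We also guess upper bounds on the interference that leaves and enters the region. Local consistency of these guesses certifies feasibility with respect to the true gains. The relaxed gains serve only to supply a short list of candidate bounds.

\paragraph{Algorithm description.}
The following steps are performed for each of the $p$ shifts, and the heaviest of the resulting sets is returned.
\begin{enumerate}
\item Compute $V'$, and ignore the links that have a discarded endpoint. If $|V'|<2$, the result for this shift is the empty set.
\item Build the region tree (Section~\ref{sec:regions}).
\item List the labels of every region (Section~\ref{sec:labels}).
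\item Find a valid labeling of maximum weight (Section~\ref{sec:dp}). The result for this shift is the set of links that it selects, or the empty set if there is no valid labeling.
\end{enumerate}

\subsection{The Region Tree}\label{sec:regions}

The quadtree may be very deep, and rounding errors would accumulate along it. We therefore rebalance it. A \emph{region} is a nonempty set $V'\cap(C\setminus C')$, where $C$ is a cell and the \emph{hole} $C'$ is a subcell of $C$ or is empty. The next proposition is proved in Appendix~\ref{sec:proofs}.

\begin{proposition}\label{prop:tree}
One can construct in polynomial time a rooted tree of regions, of depth at most $Q$, whose root is $V'$ and whose leaves are the singletons. Every internal region is partitioned by its children, of which there are at most five.
\end{proposition}

Each vertex $X$ of this tree has two \emph{sides}, $X$ and $\overline X$. Sides that belong to different tree vertices are regarded as different objects, even if they are equal as sets.

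\begin{proposition}\label{prop:sides}
For every side $Y$, a net $\GG_Y$ of polynomial size can be computed in polynomial time.
\end{proposition}
\begin{proof}
Let $X=V'\cap(C\setminus C')$. If the hole is empty, use Lemma~\ref{lem:net} directly. Otherwise $\overline X$ is the disjoint union of $V'\setminus C$ and $V'\cap C'$.

For $Y=X$, use a member of the net for $V'\cap C$ on the first of these sets, and a member of the net for $V'\setminus C'$ on the second. For $Y=\overline X$, divide the links according to which of the two sets contains the sender. Add a member of the net for $V'\setminus C$ to a member of the net for $V'\cap C'$, and restrict the sum to $X$. In both cases we take all pairs of members.
\end{proof}

\subsection{Labels}\label{sec:labels}

For a side $Y$, let $\BB_Y$ be the family of all functions on $\overline Y$ of the form
\[
I_H+(1+\eta)^tG .
\]
Here $H$ is a set of at most $h$ links with senders in $Y$, the integer $t$ lies in $[0,2Q]$, and $G\in\GG_Y$. Note that $I_H$ uses the true gains.

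A \emph{label} of a region $X$ is a triple $(J_X,F_X,F_{\overline X})$. The \emph{list} $J_X$ consists of at most $h$ links, each with exactly one endpoint in $X$. The other two entries are functions $F_X\in\BB_X$ and $F_{\overline X}\in\BB_{\overline X}$. We also write $J_{\overline X}=J_X$. As $h$ is a constant, every region has polynomially many labels.

\subsection{The Dynamic Program}\label{sec:dp}

A labeling assigns a label to every vertex of the region tree. It is \emph{valid} if it satisfies the five conditions below.

Let $X$ be an internal region with children $Y_1,\dots,Y_r$, and put $Y_0=\overline X$. The sides $Y_0,\dots,Y_r$ partition $V'$. We require:
\begin{enumerate}
\item[(C1)] A link with one endpoint in $Y_i$ and the other in $Y_{i'}$, where $i\ne i'$, belongs to $J_{Y_i}$ if and only if it belongs to $J_{Y_{i'}}$.
\item[(C2)] For every $i\in\{0,\dots,r\}$ and $y\in Y_i$, we have $F_{\overline{Y_i}}(y)\ge\sum_{i'\ne i}F_{Y_{i'}}(y)$.
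\end{enumerate}
Let $X=\{v\}$ be a leaf, and let $J^+_v$ be the set of links in $J_X$ with sender $v$. We require:
\begin{enumerate}
\item[(C3)] The list $J_X$ contains no forbidden pair.
\item[(C4)] For every $y\in\overline X$, we have $F_X(y)\ge I_{J^+_v}(y)$.
\item[(C5)] If $e\in J_X$ and $r_e=v$, then $J^+_v=\emptyset$ and $N+F_{\overline X}(v)-S_e\le S_e/\beta$.
\end{enumerate}
The labeling \emph{selects} the set $\bigcup_vJ_v^+$, and its weight is $\sum_vw(J^+_v)$.

Each condition involves only a region and its children. For every region and label we compute, from the leaves upward, the largest weight of a valid labeling of the subtree with that label at its top. This is done by trying all tuples of labels for the at most five children. Hence the whole algorithm runs in polynomial time.

\section{Algorithm Analysis}\label{sec:analysis}

We first show that every valid labeling selects a feasible set. We then show that, for some shift, a valid labeling selects almost all the weight of an optimal solution.

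\begin{lemma}\label{lem:sound}
The set selected by a valid labeling is feasible.
\end{lemma}
\begin{proof}
Let $M$ be the selected set. The regions that split $\{s_e,r_e\}$ are those on the tree path between the leaves $\{s_e\}$ and $\{r_e\}$, except for the highest one. By (C1), the link $e$ is on the lists of all these regions or of none. Thus $J_{\{v\}}$ is exactly the set of links of $M$ incident to $v$. By (C3), $M$ has no forbidden pair.

For a side $Y$, let $M_Y$ be the set of links of $M$ with sender in $Y$. We claim that $F_Y\ge I_{M_Y}$ on $\overline Y$. For sides $Y=X$ this follows by induction from the leaves upward, using (C4) and the case $i=0$ of (C2). For sides $Y=\overline X$ it then follows by induction from the root downward, using the cases $i\ge1$ of (C2). The base of the second induction is trivial, because $\overline X$ is empty at the root.

Let $e\in M$ and $X=\{r_e\}$. By (C5), no link of $M$ has sender $r_e$, so $M_{\overline X}=M$. Therefore
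\[
N+I_{M\setminus\{e\}}(r_e)\le N+F_{\overline X}(r_e)-S_e\le S_e/\beta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:good}
For every feasible set $L$ there are a shift and a set $L_2\subseteq L$ with $w(L_2)\ge(1-6\eps)w(L)$ such that every $e\in L_2$ satisfies the following.
\begin{enumerate}
\item[(a)] $N+I_{L_2\setminus\{e\}}(r_e)+\eps\tau(r_e)/2\le S_e/\beta$.
\item[(b)] Both endpoints of $e$ are retained.
\item[(c)] If $j\in L$ is dominant at $r_e$, then the pair $(j,r_e)$ is tracked.
\item[(d)] $\sum_{j}(\tilde c_j(r_e)-c_j(r_e))^+\le\eps\tau(r_e)/8$, where $j$ ranges over the links that are minor at $r_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $L_1$ from Lemma~\ref{lem:slack}, and choose a random shift. Let $L_2$ consist of the links of $L_1$ that satisfy (b), (c) and (d). Property (a) is inherited from $L_1$.

Fix $e\in L_1$. By Lemma~\ref{lem:retain}, (b) fails with probability at most $2\eps$. By Propositions~\ref{prop:cut} and~\ref{prop:dom}, (c) fails with probability at most $\kappa(2/\lambda+2/p)\le4\kappa/\lambda=\eps$. By Lemma~\ref{lem:gain}(iii), the sum in (d) has expectation at most $\eps^2\tau(r_e)/8$. So (d) fails with probability at most $\eps$, by Markov's inequality.

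Hence $\E[w(L_2)]\ge(1-4\eps)(1-2\eps)w(L)$, and some shift attains this bound.
\end{proof}

\begin{lemma}\label{lem:complete}
Take the shift and the set $L_2$ of Lemma~\ref{lem:good}. If $L_2\neq\emptyset$, then some valid labeling selects $L_2$.
\end{lemma}
\begin{proof}
Let $J_X$ be the set of links of $L_2$ with exactly one endpoint in $X$. For a side $Y$, let $M_Y$ be the set of links of $L_2$ with sender in $Y$, and put
\[
H_Y=\{j\in M_Y:\ j\text{ is dominant at }r_e\text{ for some }e\in L_2\text{ with }r_e\notin Y\}.
\]
Let $X=V'\cap(C\setminus C')$. By (c) and Proposition~\ref{prop:dom}, every link $j$ in $H_X$, $H_{\overline X}$ or $J_X$ belongs to a tracked pair $(j,y)$ such that $X$ splits $\{s_j,y\}$. Both nodes are retained, so $C$ or $C'$ splits them too. By Lemma~\ref{lem:geo}, each of the three sets has at most $h$ links.

If $X$ has depth $\delta$, put $t(X)=Q-\delta$ and $t(\overline X)=Q+\delta$. For each side $Y$ choose $G_Y\in\GG_Y$ that approximates $\tilde I_{M_Y\setminus H_Y}$, and define
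\[
F_Y=I_{H_Y}+(1+\eta)^{t(Y)}G_Y\in\BB_Y .
\]
On $\overline Y$ we then have
\begin{equation}\label{eq:sandwich}
I_{H_Y}+(1+\eta)^{t(Y)}\tilde I_{M_Y\setminus H_Y}\ \le\ F_Y\ \le\ I_{H_Y}+(1+\eta)^{t(Y)+1}\tilde I_{M_Y\setminus H_Y}.
\end{equation}
This labeling selects $L_2$ and satisfies (C1) and (C3). Condition (C4) follows from~\eqref{eq:sandwich} and Lemma~\ref{lem:gain}(ii).

We check (C2). Fix $i$ and $y\in Y_i$, and put $Y=\overline{Y_i}$. The sets $M_{Y_{i'}}$ with $i'\ne i$ partition $M_Y$. The definition of $t$ gives $t(Y)\ge t(Y_{i'})+1$ for all $i'\ne i$. We compare, link by link, the lower bound in~\eqref{eq:sandwich} for $F_Y(y)$ with the upper bounds for the values $F_{Y_{i'}}(y)$. Let $j\in M_{Y_{i'}}$.
\begin{itemize}
\item If $j\in H_Y$, then $j\in H_{Y_{i'}}$, because a receiver outside $Y$ is also outside $Y_{i'}$. So $j$ adds $c_j(y)$ to both bounds.
\item If $j\notin H_Y$, then $j$ adds $(1+\eta)^{t(Y)}\tilde c_j(y)$ to the lower bound. This is at least $c_j(y)$, by Lemma~\ref{lem:gain}(ii), and it is at least $(1+\eta)^{t(Y_{i'})+1}\tilde c_j(y)$. So it is at least what $j$ adds to the upper bound.
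\end{itemize}
This proves (C2).

We check (C5). Let $e\in L_2$, $v=r_e$ and $Y=V'\setminus\{v\}$. Since $L_2$ is feasible, $v$ is not a sender in $L_2$. So $J^+_v=\emptyset$ and $M_Y=L_2$. The set $H_Y$ consists of the links of $L_2$ that are dominant at $v$. Hence all links of $R=L_2\setminus H_Y$ are minor at $v$, and $I_R(v)\le\tau(v)$. Also $(1+\eta)^{2Q+1}\le\exp(\eps/8)\le1+\eps/4$. By~\eqref{eq:sandwich} and (d),
\[
F_Y(v)\le I_{H_Y}(v)+\Big(1+\frac\eps4\Big)\Big(I_R(v)+\frac\eps8\tau(v)\Big)\le I_{L_2}(v)+\frac\eps2\tau(v).
\]
Since $I_{L_2}(v)=S_e+I_{L_2\setminus\{e\}}(v)$, property (a) gives (C5).
\end{proof}

\begin{theorem}\label{thm:cap}
For all fixed $\alpha,\beta>0$, \WCAP\ in the plane with arbitrary given powers has a deterministic PTAS.
\end{theorem}
\begin{proof}
The algorithm of Section~\ref{sec:alg} runs in polynomial time, and its output is feasible by Lemma~\ref{lem:sound}. Apply Lemmas~\ref{lem:good} and~\ref{lem:complete} to an optimal set. Since all shifts are tried, the output has at least $1-6\eps$ times the optimal weight.
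\end{proof}

\section{Given Arbitrary Transmission Powers}\label{sec:given}

We return to routing and scheduling. The next lemma is a version of the known reduction to one slot~\cite{TE,Wan}. Its proof uses nothing about feasibility except that single links are feasible.

\begin{lemma}\label{lem:reduce}
Suppose that \WCAP\ can be solved within a factor $1-\eps$ in polynomial time. Then \MAX\ and \MAXMIN\ can be solved within a factor $1-2\eps$ in polynomial time, with a schedule of period $O(m^2)$.
\end{lemma}
\begin{proof}
Let $T_0=9m^2/\eps^2$. We maintain a backlog vector $y_t\in\mathbb R_{\ge0}^{\LL}$, starting from $y_0=0$. For $t=0,\dots,T_0-1$ we do the following.
\begin{enumerate}
\item Set $w_t(e)=\lfloor y_t(e)\rfloor$, and compute a $(1-\eps)$-optimal feasible set $L_t$ for these weights.
\item By linear programming, find $f^t\in\FF$ that maximizes $\val(f^t)$ subject to $\sum_ew_t(e)f^t(e)\le w_t(L_t)$.
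\item Put $\delta_t(e)=f^t(e)-\mathbf 1[e\in L_t]$ and $y_{t+1}(e)=\max\{0,y_t(e)+\delta_t(e)\}$.
\end{enumerate}
The weights are integers that do not exceed $T_0$, so all these numbers have polynomial length. After $L_0,\dots,L_{T_0-1}$ we append, for each link $e$, another $\lceil y_{T_0}(e)\rceil$ slots that contain $e$ alone. Let $T$ be the total number of slots, and output the flow $f=\frac1T\sum_tf^t\in\FF$.

Step 3 gives $\sum_tf^t(e)\le|\{t<T_0:e\in L_t\}|+y_{T_0}(e)$. Hence the schedule supports $f$.

Next we bound $T$. We have $|\delta_t(e)|\le1$, and $\langle w_t,\delta_t\rangle\le0$ by step 2. So $\langle y_t,\delta_t\rangle\le m$, and
\[
\|y_{t+1}\|_2^2\le\|y_t+\delta_t\|_2^2\le\|y_t\|_2^2+3m .
\]
Thus $\|y_{T_0}\|_1\le m\sqrt{3T_0}$. The number of appended slots is at most $m\sqrt{3T_0}+m\le3m\sqrt{T_0}=\eps T_0$.

Finally, let $f^*\in\FF$ be supported by some \sinr-schedule. Averaging over the slots of that schedule shows that $\sum_ew_t(e)f^*(e)$ is at most the largest $w_t$-weight of a feasible set. So $(1-\eps)f^*$ satisfies the constraint of step 2, and $\val(f^t)\ge(1-\eps)\val(f^*)$ for every $t$. Both objectives are concave and positively homogeneous. Therefore
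\[
\val(f)\ge\frac{T_0}{T}(1-\eps)\val(f^*)\ge(1-2\eps)\val(f^*).\qedhere
\]
\end{proof}

Theorem~\ref{thm:cap} and Lemma~\ref{lem:reduce} give our main result.

\begin{theorem}\label{thm:given}
For all fixed $\alpha,\beta>0$, \MAX\ and \MAXMIN\ in the plane with arbitrary given powers have a deterministic PTAS.
\end{theorem}

\section{Limited Powers}\label{sec:limited}

Now the links come without powers, and the input specifies $0<\pmin\le\pmax$. A set of links is \emph{realizable} if it is feasible for some powers in $[\pmin,\pmax]$. We assume that every single link is realizable. A schedule consists of realizable sets together with their powers. As in the algorithm of~\cite{EMM}, a link may use different powers in different slots, and the optimum has the same freedom.

Rounding the powers to a geometric grid does not suffice for a PTAS, since Lemma~\ref{lem:slack} gives no slack against dominant links. Instead we show that each power can be taken from the solution of a linear program of constant size. We use the following result, which says that graphs of bounded treewidth are fractionally treedepth-fragile.

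\begin{theorem}[Dvo\v{r}\'ak and Sereni~\cite{DS}]\label{thm:ds}
For all positive integers $t$ and $a$ there is an integer $b$ with the following property. In every graph of treewidth at most $t$ with nonnegative vertex weights, one can delete vertices carrying at most $1/a$ of the total weight so that the remaining graph has treedepth at most $b$.
\end{theorem}

A graph of treedepth at most $b$ contains no path on $2^b$ vertices. We fix $b$ for $t=3h$ and $a=1/\eps$, and put $u=\kappa^{2^b}$. This is a constant.

\begin{lemma}\label{lem:powers}
One can compute in polynomial time a finite set $\Pi\subseteq[\pmin,\pmax]$ with the following property. For all link weights, every realizable set $L$ has a subset of weight at least $(1-7\eps)w(L)$ that is feasible with powers from $\Pi$.
\end{lemma}
\begin{proof}
\emph{The candidates.}
Let $g_{\min}$ and $g_{\max}$ be the extreme gains between distinct nodes. Let $\mathcal N$ consist of $0$ and the numbers $\pmin g_{\min}(1+\eps/2)^i$ for $i=0,1,\dots$, up to the first one that is at least $m\pmax g_{\max}$. This set has polynomial size.

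Consider a set $U$ of links, a digraph on $U$ with arcs written $j\to e$, and numbers $\nu_e\in\mathcal N$ for $e\in U$. We only allow arcs $j\to e$ with $s_j\ne r_e$. These data define the system
\begin{equation}\label{eq:system}
x_e\ge\pmin,\qquad \frac{x_e\,g(s_e,r_e)}{\beta}\ge N+\nu_e+\sum_{j\to e}x_j\,g(s_j,r_e)\qquad(e\in U).
\end{equation}
Its solution set is closed, bounded below, and closed under coordinatewise minimum. So a solvable system has a least solution, which is the unique minimizer of $\sum_ex_e$. Enumerate all such systems with $|U|\le u$; there are polynomially many. Let $\Pi$ consist of all coordinates of their least solutions that are at most $\pmax$.

\emph{Bounding the dependencies.}
Fix powers $P_e\in[\pmin,\pmax]$ that make $L$ feasible. Take the shift and the set $L_2$ given by Lemma~\ref{lem:good} for these powers. For distinct $j,e\in L_2$, draw an arc $j\to e$ if $j$ is dominant at $r_e$. By Proposition~\ref{prop:dom}, all in-degrees are less than $\kappa$.

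We claim that the underlying undirected graph has treewidth at most $3h$. Truncate the quadtree at a level where every cell contains at most one node. For $j\in L_2$, let $\mathcal T_j$ be the smallest subtree that contains the leaf of $s_j$ and the leaves of all receivers of $L_2$ at which $j$ is dominant. These receivers include $r_j$. So $\mathcal T_j$ has an edge, and $\mathcal T_j$ meets $\mathcal T_e$ whenever $j\to e$. The subtrees therefore form a tree decomposition.

If $\mathcal T_j$ contains the edge from a cell $C$ to its parent, then $C$ splits $\{s_j,y\}$ for one of these receivers $y$. The pair $(j,y)$ is tracked, by Lemma~\ref{lem:good}(c). By Lemma~\ref{lem:geo}, each edge lies in at most $h/2$ subtrees. A vertex of the quadtree has at most five neighbors, so it lies in at most $5h/2$ subtrees. This proves the claim.

Theorem~\ref{thm:ds} now gives a set $L_3\subseteq L_2$ with $w(L_3)\ge(1-7\eps)w(L)$ whose induced digraph has no path on $2^b$ vertices. For $e\in L_3$, let $U_e$ be the set of links from which $e$ is reachable in this digraph, including $e$ itself. Then $|U_e|\le\kappa^{2^b}=u$.

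\emph{Choosing the powers.}
For $e\in L_3$, let $\mu_e\le\tau(r_e)$ be the total contribution at $r_e$ of the links of $L_3$ that are minor at $r_e$. Choose $\nu_e\in\mathcal N$ with $\mu_e\le\nu_e\le(1+\eps/2)\mu_e$. Consider the system~\eqref{eq:system} on $U=L_3$. The vector $P$ solves it, because Lemma~\ref{lem:good}(a) gives
\[
N+\nu_e+\sum_{j\in L_3:\,j\to e}c_j(r_e)\le N+I_{L_3\setminus\{e\}}(r_e)+\frac\eps2\tau(r_e)\le S_e/\beta .
\]
Let $x^*\le P$ be its least solution. Under the powers $x^*$, the minor links of $L_3$ contribute at most $\mu_e\le\nu_e$ at $r_e$. So~\eqref{eq:system} implies that $L_3$ is feasible with the powers $x^*$, and these lie in $[\pmin,\pmax]$.

It remains to show that $x^*_e\in\Pi$. No arc enters $U_e$ from the rest of $L_3$, so the constraints of the links in $U_e$ form a system of type~\eqref{eq:system} on $U_e$. The restriction of $x^*$ solves this system, so its least solution $x'$ is at most $x^*$ on $U_e$. Replacing $x^*$ by $x'$ on $U_e$ can only lower the right-hand sides of the other constraints. It therefore gives another solution of the whole system. By minimality, $x^*=x'$ on $U_e$. Since $|U_e|\le u$, we get $x^*_e\in\Pi$.
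\end{proof}

\begin{theorem}\label{thm:limited}
For all fixed $\alpha,\beta>0$, \WCAP, \MAX\ and \MAXMIN\ in the plane, with powers chosen from $[\pmin,\pmax]$, have a deterministic PTAS. The running time is polynomial in the input length, and so depends only polylogarithmically on $\pmax/\pmin$.
\end{theorem}
\begin{proof}
Replace each link by one parallel copy for each power in $\Pi$, omitting copies that are infeasible on their own. Copies inherit the weight and the forbidden pairs of the original link. In addition, any two copies of the same link form a forbidden pair. A feasible set of copies is then the same thing as a set of original links with feasible powers from $\Pi$.

By Lemma~\ref{lem:powers} and Theorem~\ref{thm:cap}, we find a realizable set, with its powers, whose weight is at least $(1-6\eps)(1-7\eps)$ times the optimum. The throughput problems follow from Lemma~\ref{lem:reduce}, applied with realizable sets in place of feasible sets.
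\end{proof}

\begin{coro}\label{cor:free}
If $N=0$, the three problems have a deterministic PTAS when the powers may be any positive numbers.
\end{coro}
\begin{proof}
Any two links $j,e$ of a feasible set satisfy $P_jg_{\min}\le P_eg_{\max}/\beta$. Without noise, scaling all powers by a common factor preserves feasibility. So every set that is feasible for some powers is feasible for powers in $[1,\max\{1,g_{\max}/(\beta g_{\min})\}]$. Apply Theorem~\ref{thm:limited}.
\end{proof}

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Let $2^t$ be the least power of two that is at least $a$. If $t>B$, only the root cell can be that large, and it splits nothing. So let $t\le B$. If a cell of side at least $a$ splits $U$, then $U$ is not contained in one cell of side $2^t$. Hence, on one of the two axes, the set $\xi+2^t\mathbb Z$ meets $(u_1,u_2]$, where $u_1$ and $u_2$ are the extreme coordinates of $U$ on that axis.

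Since $p$ is odd, multiplication by $2^{B-t}$ permutes the residues modulo $p$. So, as $\xi$ ranges over the $p$ shifts, the sets $\xi+2^t\mathbb Z$ partition $(2^t/p)\mathbb Z$. The interval $(u_1,u_2]$ contains at most $\delta p/2^t+1$ points of this set. Each axis therefore contributes probability at most $\delta/a+1/p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Start with the root cell and an empty hole. Let $X=V'\cap(C\setminus C')$ have at least two nodes. We describe its children, omitting those that contain no node.

Suppose that the hole is empty. Let $C_1\subseteq C$ be the smallest cell that contains more than half of $X$. It exists because such a cell contains at least two nodes. The children of $X$ are given by $C\setminus C_1$ and the four children of $C_1$. Each has at most $|X|/2$ nodes.

Suppose that the hole is not empty. Let $C_1$ be the smallest cell with $C'\subseteq C_1\subseteq C$ that contains more than half of $X$. Then $C_1\ne C'$. Let $C_2$ be the child of $C_1$ that contains $C'$. The children of $X$ are given by $C\setminus C_1$, $C_2\setminus C'$ and the three other children of $C_1$. The first two have at most $|X|/2$ nodes, and the last three have an empty hole.

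Thus the number of nodes is at least halved in any two consecutive steps, and the depth is at most $2\lceil\log_2n\rceil=Q$. The tree has at most $n(Q+1)$ vertices, and each step inspects polynomially many cells.
\end{proof}

\end{document}
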